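\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
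\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Toric covers of moduli spaces of log Calabi--Yau surfaces]{Toric covers of KSBA moduli spaces of log Calabi--Yau surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alexeev, Arg\"uz and Bousseau proved the Hacking--Keel--Yu conjecture for surfaces: each irreducible component of the KSBA moduli space of stable log Calabi--Yau surfaces is the image of a projective toric variety under a finite morphism. We give a short proof, in which reduction modulo $p$ and one minimal model replace mirror symmetry. We compute the fan from Newton polytopes. We do not prove that it equals the secondary fan of their mirror threefold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

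\subsection{Context and overview}
The moduli spaces of stable pairs of Koll\'ar, Shepherd-Barron and Alexeev (KSBA) extend the Deligne--Mumford compactification to higher dimensions \cite{Kol}. They can rarely be described explicitly. Toric pairs are an exception: by \cite{Ale}, their moduli space is normalized by the toric variety of the secondary fan of \cite{GKZ}. Hacking--Keel--Yu conjectured that a finite toric cover exists for all polarized log Calabi--Yau varieties with maximal boundary \cite[Conjecture 1.2]{HKY}.

Let $(Y,D,L)$ be a polarized maximal log Calabi--Yau surface. Consider the stable pairs deformation equivalent to $(Y,D+\epsilon\,C)$, for $C\in|L|$ and $0<\epsilon\ll1$, and let $M_{(Y,D,L)}$ be their closure in the coarse KSBA moduli space. We prove the following result in Theorems \ref{thm:cover} and \ref{thm:fan}.

\begin{introthm}\label{thmA}
For every $(Y,D,L)$, there are a projective toric variety $S$ and a finite surjective morphism
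\[ S\longrightarrow M_{(Y,D,L)}\,.\]
The fan of $S$ is given by the domains of linearity of the piecewise linear function \eqref{eq:Psi}.
\end{introthm}

The first assertion is the two-dimensional case of the conjecture, and is due to Alexeev--Arg\"uz--Bousseau \cite{AAB}. They construct a mirror threefold by log deformation theory, and recover the universal family from its punctured Gromov--Witten invariants. Our proof uses no result of \cite{AAB}, and involves no mirror, curve counts or scattering diagrams.

In one respect we obtain less than \cite[Theorem A]{AAB}. That theorem also says that one can take for $S$ the toric variety of the secondary fan of the mirror threefold. We describe the fan in terms of $(Y,D,L)$ instead, and we identify it with theirs only when $(Y,D)$ is toric.

\subsection{Motivation from the toric case}
When $(Y,D)$ is toric, the dense torus of $S$ parametrizes the curves $\sum_m a_mz^m=0$ with all $a_m\neq0$. As the coefficients degenerate, the stable limit depends only on their leading terms. The reason is that distinct monomials never cancel with respect to a monomial valuation.

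In general, a toric model identifies the sections of $L$ with Laurent polynomials vanishing to prescribed orders at points $t_1,\dots,t_Q$ of a toric boundary. We regard the $t_j$ as further variables. The substitute for a monomial is then a section whose Newton polytope is as small as its leading term allows. As in \cite{HKY,AAB}, the torus is obtained by varying the surface and rescaling the elements of a distinguished basis.

\subsection{Outline of the paper}
In \S\ref{sec:surfaces}, we describe the sections of $L^{\otimes k}$ as a module $R_k$ of Laurent polynomials in $t$ and $z$. The main result of \S\ref{sec:bases}, Theorem \ref{thm:basis}, shows that minimal sections do not cancel.

\begin{introthm}
The $\CC[t^{\pm1}]$-module $R_k$ has a basis $\cB_k$ with the following property. If $t^\beta\vartheta$, with $\vartheta\in\cB_k$, occurs in the expansion of $f\in R_k$, then its Newton polytope is contained in that of $f$.
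\end{introthm}

The proof applies the Cartier operator to $\theta^{p-1}g$, where $\theta$ is minimal, $g$ has the same leading term, and $p$ is a large prime.

Write $\cB_1=\{\theta_1,\dots,\theta_r\}$, and let $T$ be the torus with coordinates $t_j$ and $a_i$. The curves $\sum a_i\theta_i=0$ define a dominant rational map $\rho\colon T\dashrightarrow M_{(Y,D,L)}$. In \S\ref{sec:stability}, we study its limits and prove Theorem \ref{thm:stability}.

\begin{introthm}
Let $w$ be a cocharacter of $T$. After replacing $w$ by a positive multiple, the rational map $(\pi,\tau)\mapsto\rho(w(\pi)\tau)$ on $\A^1\times T$ is regular at every point of $\{0\}\times T$.
\end{introthm}

For this we take a minimal model of an explicit family over $\A^1\times T$. Hamiltonian vector fields show that it is locally trivial along $T$, and minimality of the $\theta_i$ keeps the curve away from the log canonical centers. Finally, in \S\ref{sec:moduli}, we take for $S$ the toric variety of the Newton polytope of $\rho$.

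\subsection{Related work}
Bases without cancellation are called \emph{valuatively independent}. This property was proved for theta functions of log Calabi--Yau surfaces by Mandel \cite{Man}, and for cluster theta functions by Cheung--Magee--Mandel--Muller \cite{CMMM}. Keel--White \cite{KW} construct theta bases of Cox rings when $Y\setminus D$ is affine. The work closest to \S\ref{sec:bases} is that of Blum--Liu \cite{BL}, who obtain valuatively independent bases from the minimal model program, for Calabi--Yau pairs over $\CC$ or $\CC(\!(t)\!)$. We need a single basis over the whole torus of parameters $t$, and we construct it by a different method.

The stability of rings of cluster type under the toric Frobenius splitting appears in work of Benito--Muller--Rajchgot--Smith \cite{BMRS}. The family of surfaces in \S\ref{sec:surfaces} comes from Gross--Hacking--Keel \cite{GHKmod}. Lemma \ref{lem:product} is modeled on Namikawa's local triviality of twistor deformations of symplectic varieties \cite{Nam}. Unirationality of $M_{(Y,D,L)}$, which follows from Theorem \ref{thmA}, was recently reproved by Tran \cite{Tran}.

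\section{Polarized log Calabi--Yau surfaces and Laurent polynomials}
\label{sec:surfaces}

In this section, we first state the general results on stable pairs that we use. We then describe the sections of the polarization in a family of toric models. Varieties are defined over $\CC$.

\subsection{Log Calabi--Yau surfaces and stable pairs}
A \emph{polarized maximal log Calabi--Yau surface} $(Y,D,L)$ consists of a projective log canonical surface pair $(Y,D)$ and an ample line bundle $L$, where $K_Y+D\sim0$ and $D$ is reduced, non-empty and singular. The pair is toric near the nodes of $D$, and its other singularities are du Val points away from $D$ \cite[Propositions 7.2--7.3]{HKY}. Its minimal resolution is thus a Looijenga pair, that is, a smooth rational surface with an anticanonical cycle of rational curves.

As in \cite{AAB}, deformations of $(Y,D,L)$ are those induced by deformations of this Looijenga pair, so the nodes of $D$ are not smoothed. We write $M=M_{(Y,D,L)}$ and give it the reduced structure.

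\begin{theorem}\label{thm:KSBA}
Let $0<\epsilon\ll1$ be rational.
\begin{itemize}
\item[i)] \cite{KP,KX} The space $M$ is projective, and the stable families over normal bases that it parametrizes do not depend on $\epsilon$.
\item[ii)] \cite{KP,PX} For $k$ large and divisible, the lines $\det H^0\big(\frac{k}{\epsilon}(K_Y+D+\epsilon\,C)\big)$ form an ample $\QQ$-line bundle on $M$.
\item[iii)] \cite[Theorem 4.54]{Kol}, in the form of \cite[Proposition 2.1]{BL}. Let $f\colon\cY\to B$ be proper and surjective, with $B$ smooth. Let $h_0,\dots,h_n$ be local coordinates at $o\in B$, and let $\Delta\geq0$. If $(\cY,\Delta+f^*\Div(h_0\cdots h_n))$ is log canonical, then $(\cY,\Delta)\to B$ is a flat family of semi-log-canonical pairs near $o$.
\end{itemize}
\end{theorem}

Part ii) is used only to compute the fan. We also need the following existence theorem.

\begin{theorem}[{\cite[Theorem 1.1]{HX}}]\label{thm:HX}
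Let $W\to B$ be a projective morphism of normal varieties, and let $(W,\Delta)$ be a dlt pair. Suppose that $(W,\Delta)$ has a good minimal model over an open subset of $B$ whose preimage meets every stratum of $\lfloor\Delta\rfloor$. Then it has a good minimal model over $B$.
\end{theorem}

Such a model is $\QQ$-factorial and projective over $B$, and all its prime divisors come from $W$. Its log canonical divisor is semiample over $B$ and has the same section ring as $K_W+\Delta$.

\subsection{Toric models in families}
Blowing up nodes of the minimal resolution, we obtain a Looijenga pair $(\widetilde Y,\widetilde D)$ which is an iterated blow-up of a smooth projective toric pair $(\overline Y,\overline D)$ at $Q$ smooth points of the boundary \cite[Proposition 1.3]{GHK}. Let $\widetilde L$ be the pullback of $L$. Denote by $z=(z_1,z_2)$ the coordinates on the torus of $\overline Y$, and by $n_i\in\ZZ^2$ the primitive generators of its rays. We set $\Omega=d\log z_1\wedge d\log z_2$.

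\begin{construction}\label{cons:family}
For $1\leq j\leq Q$, choose monomials $x_j,y_j$ in $z$ with $\Omega=d\log x_j\wedge d\log y_j$, having orders $1$ and $0$ respectively along the component of $\overline D$ that contains the $j$-th point. Let $T_0=\Spec\CC[t_1^{\pm1},\dots,t_Q^{\pm1}]$. In $\overline Y\times T_0$, blow up in turn the strict transforms of the sections
\begin{equation}\label{eq:sections}
\{x_j=0,\ y_j=t_j\}\,.
\end{equation}
This gives a family of Looijenga pairs $(\widetilde Y_t,\widetilde D_t)$ over $T_0$, one of whose fibers is $(\widetilde Y,\widetilde D)$. Let $D_i$ be its boundary divisors and $E_j$ its exceptional divisors. They generate the Picard group of each fiber, so $\widetilde L$ extends to a line bundle $\cO(\sum c_iD_i+\sum b_jE_j)$ with $c_i,b_j\in\ZZ$. We denote its restriction to $\widetilde Y_t$ by $\widetilde L_t$, and the global sections of its $k$-th power by $R_k$.
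\end{construction}

Explicitly, a Laurent polynomial $f\in\CC[t^{\pm1},z^{\pm1}]$ belongs to $R_k$ if and only if the following conditions hold.
\begin{itemize}
\item[(a)] Every monomial $t^\beta z^m$ of $f$ satisfies $\langle n_i,m\rangle\geq-kc_i$ for all $i$.
\item[(b)] For every $j$, writing $f=\sum_e x_j^ef_e(t,y_j)$, the coefficient $f_e$ is divisible by $(y_j-t_j)^{-e-kb_j}$ whenever this exponent is positive.
\end{itemize}

\begin{lemma}\label{lem:general}
For general $t\in T_0$, the following holds.
\begin{itemize}
\item[i)] The line bundle $\widetilde L_t$ is semiample, and contracts $\widetilde Y_t$ to a deformation $(Y_t,D_t,L_t)$ of $(Y,D,L)$.
\item[ii)] A general section of $\widetilde L_t$ vanishes at no node of $\widetilde D_t$.
\end{itemize}
Moreover, the stable pairs $(Y_t,D_t+\epsilon\,C)$, with $t$ and $C\in|L_t|$ general, are dense in $M$.
\end{lemma}

\begin{proof}
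For $k\geq1$, the restriction of $k\widetilde L$ to $\widetilde D$ has non-negative degree on every component and positive total degree. On a cycle of rational curves, such a line bundle has no $H^1$, and has a section which is non-zero at all the nodes. By Kawamata--Viehweg vanishing, $H^1(k\widetilde L-\widetilde D)=0$. Hence this section lifts to $\widetilde Y$, and $H^1(k\widetilde L)=0$. Therefore all sections of $k\widetilde L$ extend to the nearby fibers, which proves i) and ii).

Looijenga pairs have smooth deformation spaces \cite{GHKmod}, and by the vanishing above the linear systems form projective bundles over them. So $M$ is irreducible. Since $(-1)$-curves persist under small deformations and toric pairs are rigid, every small deformation of $(\widetilde Y,\widetilde D)$ is one of the pairs $(\widetilde Y_t,\widetilde D_t)$. The last assertion follows.
\end{proof}

\section{Minimal bases}
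\label{sec:bases}

In this section, we construct the bases $\cB_k$. The key step is Lemma \ref{lem:key}, which says that a minimal Newton polytope is in fact the smallest one.

\subsection{The Cartier operator}
Let $\Lambda=\ZZ^Q\oplus\ZZ^2$ be the lattice of exponents, and write $\chi^m$ for the monomial in $t$ and $z$ with exponent $m\in\Lambda$. For any field $\kappa$, conditions (a) and (b) define subspaces $R_k(\kappa)\subset\kappa[\Lambda]$, which satisfy $R_k(\kappa)R_l(\kappa)\subset R_{k+l}(\kappa)$. For a prime $p$, the \emph{Cartier operator} is
\[ \phi\colon\FF_p[\Lambda]\longrightarrow\FF_p[\Lambda]\,,\qquad \sum_m\gamma_m\chi^m\longmapsto\sum_m\gamma_{pm}\chi^m\,.\]
It satisfies $\phi(g^pf)=g\,\phi(f)$ and $\Newt\phi(f)\subset\frac1p\Newt f$, where $\Newt f\subset\Lambda_\RR$ denotes the Newton polytope.

\begin{lemma}\label{lem:cartier}
Let $k\geq1$.
\begin{itemize}
\item[i)] We have $\phi(R_{pk}(\FF_p))\subset R_k(\FF_p)$.
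\item[ii)] Let $A\subset\Lambda$ be finite. For all large $p$, every element of $R_k(\FF_p)$ with support in $A$ is the reduction of an element of $R_k(\QQ)$ with integer coefficients and the same support.
\end{itemize}
\end{lemma}

\begin{proof}
In i), condition (a) is clear. The coefficient of $x_j^e$ in $\phi(f)$ is $\phi(f_{pe})$. If $d=-e-kb_j$ is positive, then $(y_j-t_j)^{pd}$ divides $f_{pe}$, and so $(y_j-t_j)^d$ divides $\phi(f_{pe})$.

For ii), fix a subset $A'\subset A$. Expanding in powers of $y_j-t_j$, we see that the elements of $R_k(\kappa)$ supported in $A'$ form the kernel of an integer matrix independent of $\kappa$. For large $p$, its kernel over $\FF_p$ is the reduction of its kernel over $\ZZ$. There are only finitely many $A'$.
\end{proof}

\subsection{Sections with minimal Newton polytopes}
Order $\Lambda$ lexicographically, and let $\lead(f)$ be the largest exponent of a non-zero Laurent polynomial $f$.

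\begin{definition}
A non-zero element $\theta\in R_k(\QQ)$ is \emph{minimal} if no $f\in R_k(\QQ)$ satisfies $\lead(f)=\lead(\theta)$ and $\Newt f\subsetneq\Newt\theta$.
\end{definition}

A lattice polytope contains finitely many lattice polytopes. Hence every leading exponent of $R_k(\QQ)$ is the leading exponent of a minimal element.

\begin{lemma}\label{lem:key}
Let $\theta\in R_k(\QQ)$ be minimal, let $l\geq1$, and let $g\in R_{lk}$ satisfy $\lead(g)=l\lead(\theta)$. Then $l\Newt\theta\subset\Newt g$. In particular, $\theta^l$ is minimal.
\end{lemma}

\begin{proof}
Apply to the coefficients of $g$ a $\QQ$-linear map $\CC\to\QQ$ which does not kill the leading coefficient, and clear denominators. In this way we may assume that $\theta$ and $g$ have integer coefficients. Put $N=\Newt\theta$ and $N'=\Newt g$. For a large prime $p$, reduce modulo $p$ and set
\[ \bar f=\phi(\theta^{p-l}g)\,.\]
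By Lemma \ref{lem:cartier} i), $\bar f$ belongs to $R_k(\FF_p)$. Since $\theta^{p-l}g$ has leading exponent $p\lead(\theta)$, we have $\lead(\bar f)=\lead(\theta)$. Moreover,
\[ \Newt\bar f\subset N_p:=\frac{p-l}{p}N+\frac1pN'\,.\]

The polytopes $N_p$ converge to $N$. So, for large $p$, every lattice point of $N_p$ lies in $N$, and $\bar f$ is supported in $N\cap\Lambda$. By Lemma \ref{lem:cartier} ii), it lifts to an element $f\in R_k(\QQ)$ with the same support. Minimality of $\theta$ now forces $\Newt f=N$. Thus $N\subset N_p$, that is,
\[ (p-l)N+lN\subset(p-l)N+N'\,.\]
Comparing support functions, we obtain $lN\subset N'$.
\end{proof}

Multiplication by monomials in $t$ preserves minimality, and $\ZZ^Q$ acts freely on the set of leading exponents of $R_k$. Choose one exponent in each orbit, and one minimal element with that leading exponent. Let $\cB_k$ be the resulting set. It can be chosen to contain any given minimal element of $R_k(\QQ)$.

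\begin{theorem}\label{thm:basis}
The set $\cB_k$ is a finite basis of the $\CC[t^{\pm1}]$-module $R_k$. If $f=\sum\gamma_{\beta,\vartheta}\,t^\beta\vartheta$, with $\gamma_{\beta,\vartheta}\in\CC$ and $\vartheta\in\cB_k$, then $\Newt(t^\beta\vartheta)\subset\Newt f$ whenever $\gamma_{\beta,\vartheta}\neq0$.
\end{theorem}

\begin{proof}
The elements $t^\beta\vartheta$ have distinct leading exponents, so they are linearly independent over $\CC$. Let $f\in R_k$ be non-zero. Exactly one of them has the same leading exponent as $f$, and its Newton polytope is contained in $\Newt f$ by Lemma \ref{lem:key}. Subtracting a multiple of it lowers the leading exponent of $f$ without enlarging the Newton polytope. As $\Newt f$ has finitely many lattice points, repeating this step reaches $0$. Finally, $R_k$ has finite rank, because (a) bounds the exponents of $z$.
\end{proof}

\subsection{The universal section}\label{sec:universal}
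Write $\cB_1=\{\theta_1,\dots,\theta_r\}$, and define
\[ T=\Spec\CC[t_1^{\pm1},\dots,t_Q^{\pm1},a_1^{\pm1},\dots,a_r^{\pm1}]\,,\qquad s=\sum_{i=1}^ra_i\theta_i\,.\]
For general $t$, the $\theta_i$ restrict to a basis of $H^0(Y_t,L_t)$. By Lemma \ref{lem:general}, the curves $\{s=0\}$ therefore define a dominant rational map $\rho\colon T\dashrightarrow M$.

Fix a cocharacter $w=(\lambda,\alpha)\in\ZZ^Q\oplus\ZZ^r$ of $T$. We introduce a variable $\pi$ and set
\[ B=\Spec\CC\big[\pi,\,(\pi^{-\lambda_j}t_j)^{\pm1},\,(\pi^{-\alpha_i}a_i)^{\pm1}\big]\simeq\A^1\times T\,,\qquad B_0=\{\pi=0\}\,.\]
The functions $t,a$ define the map $(\pi,\tau)\mapsto w(\pi)\tau$ from $B\setminus B_0$ to $T$. Its composition with $\rho$ is denoted by $\rho_w\colon B\dashrightarrow M$.

For $\xi\in\RR^2$, give the variables $\pi,t,a,z$ the weights $1,\lambda,\alpha,\xi$. For a Laurent polynomial $f$, let $v_\xi(f)$ be the least weight of a monomial of $f$, and let $\ini(f)$ be the sum of the terms of that weight. Then $v_\xi$ is a valuation extending the order of vanishing along $B_0$. We call $\xi$ \emph{irrational} if $1,\xi_1,\xi_2$ are linearly independent over $\QQ$.

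\begin{lemma}\label{lem:initial}
Let $\xi$ be irrational.
\begin{itemize}
\item[i)] The numbers $v_\xi(\vartheta)$, for $\vartheta\in\cB_k$, are distinct modulo $\ZZ$.
\item[ii)] Let $f\in R_k[\pi^{\pm1},a^{\pm1}]$ satisfy $v_\xi(f/s^k)\geq0$. Then there is $u\in\cO(B)$ with $v_\xi(f/s^k-u)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
The weight of a monomial modulo $\ZZ$ determines its exponent in $z$. If i) failed for $\vartheta\neq\vartheta'$, we would have $\ini(\vartheta)=g(t)z^m$ and $\ini(\vartheta')=g'(t)z^m$ with the same $m$. The terms of least weight would then cancel in $g'\vartheta-g\vartheta'$, contrary to Theorem \ref{thm:basis}.

For ii), we may assume that $v_\xi(f)=kv_\xi(s)$, since otherwise $u=0$ works. By i), we have $\ini(s)=a_i\ini(\theta_i)$ for a single index $i$. By Lemma \ref{lem:key}, we may choose $\cB_k$ to contain $\theta_i^k$. Write $f=\sum f_\vartheta\vartheta$ with $f_\vartheta\in\CC[\pi^{\pm1},t^{\pm1},a^{\pm1}]$. By i) again, a single summand has the least valuation, and it is the one with $\vartheta=\theta_i^k$. For this $\vartheta$, the ratio
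\[ u=\frac{\ini(f)}{\ini(s)^k}=\frac{\ini(f_\vartheta)}{a_i^k}\]
is a Laurent polynomial in $\pi,t,a$ all of whose terms have weight zero. Hence $u\in\cO(B)$.
\end{proof}

\section{KSBA stability along one-parameter subgroups}
\label{sec:stability}

In this section, we prove that $\rho_w$ is regular along $B_0$. We construct a minimal model over $B$ in \S\ref{sec:model}, show that it is locally trivial along $T$ in \S\ref{sec:trivial}, and deduce stability in \S\ref{sec:stable}.

\subsection{A minimal model}\label{sec:model}

\begin{construction}\label{cons:W}
Choose a smooth projective subdivision of the fan of $\overline Y\times\A^1$, whose support is $\RR^2\times\RR_{\geq0}$. We take it so fine that the functions
\[ \xi\longmapsto v_\xi(s)\qquad\text{and}\qquad\xi\longmapsto v_\xi(y_j-t_j)\]
are affine on the slice at height one of every cone. The cones at height zero define a toric blow-up of $\overline Y$. Such a blow-up affects neither $R_k$ nor Lemma \ref{lem:general}, so we keep the same notation for it.

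Replacing $w$ by $dw$ dilates the slice at height one by $d$. For a suitable $d>0$, every ray of positive height is then generated by a vector $(\xi,1)$ with $\xi\in\ZZ^2$, and the fan is still simplicial. We make this replacement. The fan defines a $\QQ$-factorial toric threefold $X$, projective over $\A^1$, with reduced central fiber. Let $X_B=X\times_{\A^1}B\simeq X\times T$.

Fix $j$, and let $n_i$ be the ray of the boundary divisor containing the $j$-th section \eqref{eq:sections}. The half-plane on which $y_j$ and $t_j$ have equal weights is a union of cones. It therefore contains a cone spanned by $(n_i,0)$ and some $(\xi,1)$. The corresponding chart of $X_B$ is $\A^1\times\CC^*\times B$, with fiber coordinates $\pi^{-v_\xi(x_j)}x_j$ and $y_j/t_j$. So the section extends over $B$ as $\{0\}\times\{1\}\times B$.

Let $W\to X_B$ be the successive blow-up of the strict transforms of these sections. Denote by $\cD$ the strict transform of the horizontal toric boundary, and by $W_0$ the preimage of $B_0$. Over $B\setminus B_0$, the family $W$ is the pullback of the family of Construction \ref{cons:family}. Let $\cC\subset W$ be the closure of the zero divisor of the section $s$ on $W\setminus W_0$.
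\end{construction}

The variety $W$ is $\QQ$-factorial, and $\Omega$ trivializes $K_{W/B}+\cD$. For irrational $\xi$, the center of $v_\xi$ on $W$ is the product of a torus fixed point of $X$ with $T$. At its generic point, $s$ is a monomial times a unit. Moreover, $\cC$ has no component in $W_0$ by definition, and none in $\cD$ by Lemma \ref{lem:general} ii). Hence $\cC$ does not contain this center, and so it contains no stratum of $\cD+W_0$. Since the components of $W_0$ are among the valuations $v_\xi$, we obtain
\begin{equation}\label{eq:H0}
H^0(W,k\cC)=\big\{f/s^k\ \big|\ f\in R_k[\pi^{\pm1},a^{\pm1}]\,,\ v_\xi(f/s^k)\geq0\text{ for all }\xi\in\RR^2\big\}\,.
\end{equation}

The log canonical centers of $(W,\cD)$ are the strata of $\cD$. They dominate $B$, and the pair is simple normal crossing over $B\setminus B_0$. Thus $(W,\cD+\epsilon\,\cC)$ is dlt for small $\epsilon$. Its log canonical divisor is equivalent to $\epsilon\,\cC$, which is relatively semiample over a dense open subset of $B$ by Lemma \ref{lem:general} i). By Theorem \ref{thm:HX}, there is a good minimal model
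\[ (W,\cD+\epsilon\,\cC)\dashrightarrow(W',\cD'+\epsilon\,\cC')\]
over $B$. We put $\Delta'=\cD'+W'_0$, and we denote by $Z_\xi\subset W'$ the closure of the center of $v_\xi$. It dominates $B_0$.

\begin{lemma}\label{lem:disjoint}
If $\xi$ is irrational, then $Z_\xi\cap\cC'=\emptyset$.
\end{lemma}

\begin{proof}
Suppose that $q\in Z_\xi\cap\cC'$. Since $B$ is affine, some multiple $k\cC'$ is Cartier and base point free. Choose a rational function $\sigma\in H^0(W',k\cC')=H^0(W,k\cC)$ which generates $\cO(k\cC')$ at $q$. Then $1/\sigma$ is regular at $q$ and vanishes there.

By \eqref{eq:H0} and Lemma \ref{lem:initial} ii), there is $u\in\cO(B)$ with $v_\xi(\sigma-u)>0$. The function $1-u/\sigma=(\sigma-u)/\sigma$ is regular at $q$ and has positive valuation, so it vanishes on $Z_\xi$ near $q$. But its value at $q$ is $1$.
\end{proof}

\subsection{Local triviality}\label{sec:trivial}
Lemma \ref{lem:disjoint} controls the log canonical centers that dominate $B_0$. The next lemma will show that no others appear in special fibers.

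\begin{lemma}\label{lem:product}
Analytically locally at every point $q\in W'$, the pair $(W',\Delta')$ is isomorphic over $B=\A^1\times T$ to a product $(V,\Delta_V)\times T$, where $(V,\Delta_V)$ is the germ of a pair over $\A^1$.
\end{lemma}

\begin{proof}
The vector fields $\delta_j=t_j\partial_{t_j}$ and $a_i\partial_{a_i}$ on $B$ kill $\pi$ and form a commuting frame of the factor $T$. It suffices to lift them to vector fields near $q$ that are tangent to $\Delta'$, because composing the flows of the lifts gives the product structure. As $W'$ is normal, regularity and tangency can be checked at the generic points of prime divisors. Every prime divisor of $W'$ is either a divisor of $X_B$ or one of the $E_j$.

Extend $\delta_j$ and $a_i\partial_{a_i}$ so that they kill $z$. Consider the Poisson bracket over $B$ with $\{z_1,z_2\}=z_1z_2$. For a non-zero rational function $g$, define the vertical vector field $\eta_g=\{g,\cdot\}/g$. Note that $\eta_{gg'}=\eta_g+\eta_{g'}$.

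On the toric variety $X_B$, the fields $\delta_j$, $a_i\partial_{a_i}$, $z_1\partial_{z_1}$ and $z_2\partial_{z_2}$ are invariant, hence regular and tangent to the boundary. The same then holds for $\eta_g$ wherever $g$ is a unit.

At the generic point of $E_j$, we have the fiber coordinates $x_j$ and $y'=(y_j-t_j)/x_j$. Since $\{x_j,y'\}=y_j$, the field $\eta_g$ is regular there whenever $g$ is a unit. The fields $a_i\partial_{a_i}$ and $\delta_l$, for $l\neq j$, are also regular there. The field $\delta_j$ has a pole, but
\begin{equation}\label{eq:lift}
\delta_j+\eta_{x_j}=t_j\partial_{t_j}+y_j\partial_{y_j}
\end{equation}
kills $x_j$ and sends $y'$ to $y'$, so it is regular.

It remains only to correct $\delta_j$, in the case where $E_j$ is a divisor on $W'$ passing through $q$. Because $W'$ is $\QQ$-factorial, we have $dE_j=\Div(g)$ near $q$ for some $d>0$ and some $g$. We take the lift
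\[ \delta_j+\tfrac1d\,\eta_g\,.\]
At the generic point of $E_j$, the function $g$ is $x_j^d$ times a unit, so the lift is regular by \eqref{eq:lift}. Along every other prime divisor near $q$, the function $g$ is a unit, so both terms are regular and tangent to $\Delta'$.
\end{proof}

\subsection{KSBA stability}\label{sec:stable}

\begin{theorem}\label{thm:stability}
Let $w$ be a cocharacter of $T$, replaced by a multiple as in Construction \ref{cons:W}. Let $W'\to\cY$ be the contraction over $B$ defined by $\cC'$, and let $\cD_\cY,\cC_\cY$ be the pushforwards of $\cD',\cC'$. Then $(\cY,\cD_\cY+\epsilon\,\cC_\cY)\to B$ is a family of stable pairs near every point $o\in B_0$. In particular, $\rho_w$ is regular along $B_0$.
\end{theorem}

\begin{proof}
Let $h_1,\dots,h_n$ be the standard coordinates of the factor $T$ of $B$, minus their values at $o$. Let $H$ be the divisor of $h_1\cdots h_n$ on $W'$. The form $\Omega$ trivializes $K_{W'/B}+\cD'$. Hence $(W',\Delta'+H)$ is crepant birational over $B$ to the simple normal crossing pair
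\[ \big(\overline Y\times B,\ \overline D\times B+\Div(\pi h_1\cdots h_n)\big)\,.\]
It is therefore log canonical, and its log canonical places are the monomial valuations in $\pi,h,z$ with non-negative weights on $\pi$ and $h$. In the same way, the log canonical centers of $(W',\Delta')$ contained in $W'_0$ are the subvarieties $Z_\xi$ with $\xi\in\QQ^2$.

We claim that $v(\cC')=0$ for every such monomial valuation $v$. The value of a monomial valuation on a fixed ideal sheaf is continuous in the weights. So we may assume that the weights are linearly independent over $\QQ$. The center of $v$ is then a closed point $q$ over $o$. It is also the center for all nearby rational weights, so $q$ is a log canonical center of $(W',\Delta'+H)$.

Write $(W',\Delta')\simeq(V,\Delta_V)\times T$ near $q$, as in Lemma \ref{lem:product}. The product of a log resolution of $(V,\Delta_V)$ with $T$ is a log resolution of both $(W',\Delta')$ and $(W',\Delta'+H)$. On it, each log canonical stratum of the second pair is obtained by cutting a log canonical stratum of the first, or the whole space, by some of the $h_i$. It follows that $\{q\}\times T$ is the germ of a log canonical center of $(W',\Delta')$. Thus $q\in Z_\xi$ for some $\xi\in\QQ^2$ with $\dim Z_\xi=\dim T$.

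For irrational $\xi'$ close to $\xi$, we have $Z_{\xi'}\subset Z_\xi$ by continuity. Since $Z_{\xi'}$ dominates $B_0\simeq T$, the two are equal. Lemma \ref{lem:disjoint} gives $q\notin\cC'$, which proves the claim.

Consequently, $(W',\Delta'+H+\epsilon\,\cC')$ is log canonical for small $\epsilon$. The morphism $W'\to\cY$ is birational and crepant for this pair, so its image on $\cY$ is log canonical too. By Theorem \ref{thm:KSBA} iii), $(\cY,\cD_\cY+\epsilon\,\cC_\cY)$ is a flat family of semi-log-canonical pairs near $o$. Its log canonical divisor is equivalent to $\epsilon\,\cC_\cY$, which is relatively ample, so the family is stable. Having decreased $\epsilon$ is harmless by Theorem \ref{thm:KSBA} i). The general fiber is $(Y_t,D_t+\epsilon\{s=0\})$, so the classifying morphism extends $\rho_w$.
\end{proof}

\section{Toric covers of KSBA moduli spaces}
\label{sec:moduli}

In this section, we deduce Theorem \ref{thmA} from Theorem \ref{thm:stability}. We first construct the cover, and then compute its fan.

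\subsection{The Hacking--Keel--Yu conjecture}
Choose an embedding $M\subset\PP^N$, and write $\rho=[F_0:\dots:F_N]$, where the $F_i$ are Laurent polynomials on $T$ with no common factor. Let $\Pi$ be the convex hull of all their exponents. Let $S$ be the normal projective toric variety of $\Pi$, with its ample line bundle $\cO_S(\Pi)$. The dense torus of $S$ is a quotient of $T$, and the $F_i$ are sections of $\cO_S(\Pi)$.

\begin{theorem}\label{thm:cover}
The map $\rho$ induces a finite surjective morphism $S\to M_{(Y,D,L)}$.
\end{theorem}

\begin{proof}
Consider a face of $\Pi$, possibly $\Pi$ itself. It is the locus where some cocharacter $w$ attains its minimum $e$ on $\Pi$, and we may replace $w$ by a multiple as in Theorem \ref{thm:stability}. The functions
\[ G_i(\pi,\tau)=\pi^{-e}F_i(w(\pi)\tau)\]
are regular on $B=\A^1\times T$, and they define $\rho_w$. They have no common divisor on $B\setminus B_0$, and they do not all vanish identically on $B_0$. As $B$ is smooth, their common zeros are therefore exactly the points of indeterminacy of $\rho_w$. By Theorem \ref{thm:stability}, there are none on $B_0$.

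Now $G_i(0,\cdot)$ is the sum of the terms of $F_i$ with exponents on the chosen face. Hence the sections $F_i$ have no common zero on the corresponding orbit of $S$. This holds for every face, so they define a morphism $S\to\PP^N$. It is finite, because the pullback of $\cO(1)$ is ample. Its image is the closure of $\rho(T)$, which is $M$.
\end{proof}

\subsection{The fan}
The fan of $S$ is the normal fan of $\Pi$, taken modulo the linear subspace common to all its cones. To compute it, write $v_{w,\xi}$ for $v_\xi$, and define
\begin{equation}\label{eq:Psi}
\Psi_k(w)=\sum_{\vartheta\in\cB_k}\psi_\vartheta(w)\,,\qquad\text{where}\quad \psi_\vartheta(w)=\min_{\xi\in\RR^2}\big(v_{w,\xi}(\vartheta)-k\,v_{w,\xi}(s)\big)\,.
\end{equation}
These functions are defined for real $w$, and depend only on the Newton polytopes of the basis elements.

\begin{theorem}\label{thm:fan}
For $k$ large and divisible, the maximal cones of the normal fan of $\Pi$ are the maximal domains of linearity of $\Psi_k$.
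\end{theorem}

\begin{proof}
Let $w$ be as in Theorem \ref{thm:stability}. By \eqref{eq:H0}, the minimum defining $\psi_\vartheta(w)$ is attained at a component of $W_0$, and so is an integer. By \eqref{eq:H0} and Lemma \ref{lem:initial} i), the elements $\pi^{-\psi_\vartheta(w)}\vartheta/s^k$ form a basis of the $\cO(B)$-module $H^0(W,k\cC)=H^0(\cY,k\cC_\cY)$.

Let $\mathcal A$ be the ample $\QQ$-line bundle of Theorem \ref{thm:KSBA} ii), and consider the rational section
\[ \bigwedge_{\vartheta\in\cB_k}\frac{\vartheta}{s^k}\,\Omega^{\otimes k/\epsilon}\]
of $\rho^*\mathcal A$. Taking $w=0$ shows that it is regular and nowhere zero on $T$. For arbitrary $w$, its order along $B_0$ is $\Psi_k(w)$. Any two trivializations of $\rho^*\mathcal A$ on $T$ differ by a monomial. Hence, up to sign and a linear function, $\Psi_k$ is the support function of the pullback of $\mathcal A$ to $S$. This pullback is ample by Theorem \ref{thm:cover}, and the result follows.
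\end{proof}

\begin{example}
Suppose that $(Y,D)$ is toric, with polytope $P$. Then $Q=0$, the minimal sections are the monomials, and $w$ is a height function on $P\cap\ZZ^2$. If $g_w$ is its lower convex envelope, then Legendre duality gives $\psi_{z^m}(w)=-k\,g_w(m/k)$. Each $g_w(m/k)$ is concave in $w$, so $\Psi_k$ is linear exactly where all of them are. Thus the fan of $S$ is the secondary fan of $P$ \cite{GKZ}. This is also the Mori fan of a crepant resolution of the toric threefold defined by the cone over $P$, which is the fan of \cite{AAB} in this case.
\end{example}

\begin{remark}
In general, the secondary fan of \cite{HKY,AAB} is governed by orders of vanishing of linear systems on the mirror threefold. We expect that these agree with the functions $\psi_\vartheta$ up to linear terms, by a reciprocity law like the one in \cite{CMMM}. We have not proved this, and nothing above depends on it.
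\end{remark}

\end{document}
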